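\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator\lln{lln}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{Facets of Gaussian polytopes via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formula of B\"or\"oczky, Lugosi and Reitzner for
the expected number of facets of the convex hull of $n\ge e^e d$ independent
standard Gaussian points in $\R^d$. It consists of one elementary estimate for
the normal tail and two applications of Jensen's inequality. The proof works
for every $d\ge3$, improves the constants, and removes one error term. We also
recover the asymptotic formula for $n-d=o(d)$.
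\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent standard Gaussian vectors in $\R^d$, where
$n>d\ge2$. Their convex hull $P_n^{(d)}$ is called a Gaussian polytope, and
$f_{d-1}(P_n^{(d)})$ stands for the number of its facets. When $d$ is fixed and
$n\to\infty$, the work of R\'enyi and Sulanke \cite{ReS63} in the plane and of
Raynaud \cite{Ray70} in higher dimensions gives
\begin{equation}\label{eq:fixed}
\E f_{d-1}(P_n^{(d)})
=2^d\pi^{\frac{d-1}2}d^{-\frac12}(\ln n)^{\frac{d-1}2}(1+o(1)).
\end{equation}
Faces of lower dimension are treated by Affentranger and Schneider
\cite{AfS92}, Baryshnikov and Vitale \cite{BaV94}, and Hug, Munsonius and
Reitzner \cite{HMR04}.

For $n$ proportional to $d$, Donoho and Tanner \cite{DoT09} described the
neighbourliness of $P_n^{(d)}$, and Leroux and Rademacher \cite{LeR25} found
the exponential growth rate of the expected facet number. Facet numbers in
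growing dimension have also been studied by Bonnet and O'Reilly \cite{BoO22}
for points on the sphere, and by Brazitikos and Pafis \cite{BrP26} for
log-concave measures.

This note concerns the main theorem of B\"or\"oczky, Lugosi and Reitzner
\cite[Theorem~1.1]{BLR24}, an estimate for $\E f_{d-1}(P_n^{(d)})$ that is
uniform in $n$ and $d$. We prove it in the following form, where
$\lln x=\ln(\ln x)$.

\begin{theo}\label{th:large}
Let $d\ge3$ and $n\ge e^e d$. Then
\begin{equation}\label{eq:eta}
\E f_{d-1}(P_n^{(d)})
=\frac2{\sqrt d}
\left(4\pi\Big(\ln\frac nd-\frac12\lln\frac nd+\eta\Big)\right)^{\frac{d-1}2}
\end{equation}
for some $\eta=\eta(n,d)\in[-\frac43,1]$. Consequently,
\begin{equation}\label{eq:theta}
\E f_{d-1}(P_n^{(d)})
=2^d\pi^{\frac{d-1}2}d^{-\frac12}
\exp\left(\frac{d-1}2\lln\frac nd
-\frac{d-1}4\,\frac{\lln\frac nd}{\ln\frac nd}
+\frac{(d-1)\,\theta}{\ln\frac nd}\right)
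\end{equation}
for some $\theta=\theta(n,d)\in[-3,\frac12]$.
\end{theo}

In \cite{BLR24}, formula \eqref{eq:theta} is stated for $d\ge78$ and
$n\ge e^ed$, with $\theta\in[-34,2]$ and with an additional term
$O(\sqrt d\,e^{-d/10})$ in the exponent. Theorem~\ref{th:large} therefore
contains that result. It also gives \cite[Corollary~1.2]{BLR24}, with no need
for $d$ to be large.

\begin{coro}\label{co:fast}
Formula \eqref{eq:fixed} holds whenever $d\ge3$ and $(\ln n)/(d\ln d)\to\infty$.
\end{coro}

The tail estimate behind Theorem~\ref{th:large} also settles the case when
$n/d$ is close to one.

\begin{theo}\label{th:small}
Let $n>d\ge2$ and $k=n-d$. Then
\[
\sqrt{\frac dn}\;e^{\frac{k^2}{\pi n}}
\le\frac{\E f_{d-1}(P_n^{(d)})}{\binom nd\,2^{1-k}}
\le e^{\frac{k^2}{\pi d}}.
\]
\end{theo}

Since $k^2/d-k^2/n\le k^3/d^2$, the ratio in the middle equals
$\exp\big(\frac{k^2}{\pi d}+O(\frac{k^3}{d^2})+o(1)\big)$ when $k=o(d)$. This
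is \cite[Theorem~1.3]{BLR24}.

The proof in \cite{BLR24}, the only earlier one known to us, writes the facet
number as the mean of a function of a beta variable $U$. It then expands the
normal quantile function, proves two concentration inequalities for $U$, and
estimates the mean on three separate ranges. We keep the first step, which is
rederived in Section~\ref{sec:outline}, and replace all the others.
Section~\ref{sec:phi} bounds the normal tail in terms of its hazard rate, and
Section~\ref{sec:beta} computes two moments of $U$. Theorem~\ref{th:large} and
its corollary follow in Section~\ref{sec:large}, and Theorem~\ref{th:small} in
Section~\ref{sec:small}.

\section{Outline of the argument}\label{sec:outline}

As in \cite{BLR24}, we work with the normal law of variance $\frac12$. Put
\[
\phi(y)=\frac{e^{-y^2}}{\sqrt\pi},\qquad
\Phi(y)=\int_{-\infty}^y\phi(s)\,ds,\qquad
Q=1-\Phi,\qquad h=\frac{\phi}{2Q}.
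\]
Thus $2h$ is the hazard rate. The starting point is the formula of Hug,
Munsonius and Reitzner \cite[Theorem~3.2]{HMR04},
\begin{equation}\label{eq:integral}
\E f_{d-1}(P_n^{(d)})
=2\binom nd\sqrt{\frac d\pi}\int_{-\infty}^\infty\Phi(y)^{n-d}e^{-dy^2}\,dy.
\end{equation}
For completeness we recall a known probabilistic derivation; compare
\cite[Section~3]{LeR25} and \cite[Section~4.1]{Mil26}. Almost surely the points
are in general position. The centroid $\bar X$ of $X_1,\ldots,X_d$ has
covariance $I/d$ and is independent of the differences $X_i-\bar X$, $i\le d$.
Choose a unit normal $v$ to the affine hull of $X_1,\ldots,X_d$ as a function
of these differences. Given $v$, the variables
$W=\langle\bar X,v\rangle/\sqrt2$ and $W_j=\langle X_j,v\rangle/\sqrt2$, $j>d$,
are independent centred Gaussians with variances $\frac1{2d}$ and $\frac12$,
respectively. The points $X_1,\ldots,X_d$ span a facet exactly when all $W_j$
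lie on the same side of $W$. By symmetry this has probability
$2\,\E\Phi(W)^{n-d}$, and summing over all $d$-element subsets gives
\eqref{eq:integral}.

Let $U$ have the beta density $d\binom nd u^{d-1}(1-u)^{n-d}$ on $(0,1)$, and
set
\[
m=\frac{d-1}2,\qquad H=h\big(Q^{-1}(U)\big)^2,\qquad R=(\E H^m)^{1/m}.
\]
In this notation the identity from \cite[Section~2]{BLR24} reads as follows.

\begin{prop}\label{pr:R}
We have $\E f_{d-1}(P_n^{(d)})=2d^{-1/2}(4\pi R)^m$. In particular, $R$ is
finite.
\end{prop}

\begin{proof}
In \eqref{eq:integral}, write
$\pi^{-1/2}e^{-dy^2}=\pi^m\phi^d=(4\pi)^m h^{2m}Q^{d-1}\phi$ and substitute
$u=Q(y)$.
\end{proof}

So \eqref{eq:eta} says that $R$ is within a constant of
$\ln\frac nd-\frac12\lln\frac nd$. Instead of expanding $H$ as a function of
$U$, we bound $U$ in terms of $H$. With the increasing function
\[
G(x)=\sqrt{4\pi x}\;e^{x-1},\qquad x\ge0,
\]
we show that
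\begin{equation}\label{eq:sandwich}
G(H)\le\frac1U\le G(H+1).
\end{equation}
This holds for every value of $U$, so no tails have to be cut off. Jensen's
inequality then allows us to replace $H$ by $R$ and $1/U$ by $n/d$, losing at
most a factor $e$. It only remains to solve for $R$.

\section{Bounds for the $\Phi$-function}\label{sec:phi}

The inequalities \eqref{eq:mills} in the next lemma are the classical bounds of
Gordon \cite{Gor41} and Birnbaum \cite{Bir42} for Mills' ratio. Taking
$y=Q^{-1}(U)$ in \eqref{eq:G} gives \eqref{eq:sandwich}.

\begin{lemma}\label{le:tail}
For every $y\in\R$, with $h=h(y)$,
\begin{equation}\label{eq:mills}
y\le h\qquad\mbox{and}\qquad h^2\le yh+\frac12.
\end{equation}
Moreover,
\begin{equation}\label{eq:G}
G(h^2)\le\frac1{Q(y)}\le G(h^2+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ have density $\phi$. Since $s\phi(s)=-\phi'(s)/2$, direct integration
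and integration by parts give
\[
\E(Z\mid Z>y)=h,\qquad \E(Z^2\mid Z>y)=yh+\frac12.
\]
The conditional mean is at least $y$ and the conditional variance is
nonnegative, which is \eqref{eq:mills}. As $2yh\le y^2+h^2$, it follows that
$y^2\ge h^2-1$. By the definition of $h$,
\[
\frac1{Q(y)}=\sqrt{4\pi h^2}\;e^{y^2},
\]
and so $1/Q(y)\ge G(h^2)$. If $y\ge0$, then $y^2\le h^2$, and the same identity
gives $1/Q(y)\le G(h^2+1)$. If $y<0$, then $1/Q(y)<2<G(1)\le G(h^2+1)$.
\end{proof}

\section{Moments of the $\beta$-distribution}\label{sec:beta}

The following is all that we need to know about $U$.

\begin{lemma}\label{le:moments}
We have $\E U\le d/n$ and $\E U^{1-d}\le(en/d)^{d-1}$.
\end{lemma}

\begin{proof}
The beta integral gives $\E U=d/(n+1)$. Next,
\[
\E U^{1-d}=d\binom nd\int_0^1(1-u)^{n-d}\,du=\binom n{d-1}
\le\frac{n^{d-1}}{(d-1)!},
\]
and $d^{d-1}/(d-1)!=\prod_{j=1}^{d-1}(1+1/j)^j\le e^{d-1}$.
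\end{proof}

\section{The case $n-d$ large}\label{sec:large}

Here are the two applications of Jensen's inequality. Convex transformations
are a classical way to bound means of order statistics, see van Zwet
\cite{vZ64}, and the first application is a variant of the usual bound for an
expected maximum by an exponential moment. The point here is that the function
$G$ fits both directions.

\begin{lemma}\label{le:jensen}
If $n>d\ge3$, then $G(R)\le en/d$ and $G(R+1)\ge n/d$.
\end{lemma}

\begin{proof}
The function
\[
\psi(x)=G(x^{1/m})^{2m}=(4\pi e^{-2})^m\,x\exp(2mx^{1/m})
\]
is convex on $[0,\infty)$, because its derivative is a positive multiple of the
increasing function $(1+2x^{1/m})\exp(2mx^{1/m})$. By Jensen's inequality,
\eqref{eq:sandwich} and Lemma~\ref{le:moments},
\[
G(R)^{d-1}=\psi(\E H^m)\le\E\psi(H^m)=\E\,G(H)^{d-1}
\le\E U^{1-d}\le\Big(\frac{en}d\Big)^{d-1}.
\]

The function $1/G(x+1)=e^{-x}(4\pi(x+1))^{-1/2}$ is decreasing and convex on
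$[0,\infty)$, being a product of two positive functions with these properties.
Also $\E H\le R$, because $m\ge1$. By the same three facts,
\[
\frac1{G(R+1)}\le\frac1{G(\E H+1)}\le\E\,\frac1{G(H+1)}\le\E U\le\frac dn.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
Put $L=\ln\frac nd\ge e$ and $A=L-\frac12\ln L$. Then $\sqrt L\,e^A=n/d$, and
$\frac34L\le A\le L$ because $0\le\ln L\le L/2$. Hence
\[
G(A+1)\ge\sqrt{3\pi}\,\frac nd>\frac{en}d,
\qquad
G\Big(A-\frac13\Big)\le\sqrt{4\pi}\,e^{-4/3}\,\frac nd<\frac nd.
\]
Since $G$ is increasing, Lemma~\ref{le:jensen} yields
\begin{equation}\label{eq:R}
A-\frac43\le R\le A+1.
\end{equation}
By Proposition~\ref{pr:R}, this proves \eqref{eq:eta}.

By the same proposition, \eqref{eq:theta} holds with
$2\theta=L\ln(R/L)+\frac12\ln L$. From $\ln z\le z-1$ we get
$2\theta\le R-A\le1$. For the lower bound put $s=\frac12\ln L+\frac43$, so that
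$R\ge L-s$. Both $s/L$ and $s^2/L$ are decreasing in $L\ge e$, and
$s=\frac{11}6$ at $L=e$. Therefore $s<L$ and
\[
\frac{s^2}{L-s}=\frac{s^2/L}{1-s/L}\le\frac{(11/6)^2}{e-11/6}<4.
\]
Now $\ln z\ge1-1/z$, applied to $z=(L-s)/L$, gives
\[
2\theta\ge-\frac{Ls}{L-s}+\frac12\ln L=-\frac43-\frac{s^2}{L-s}>-6.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:fast}]
Let $K=(\ln n)/(d\ln d)\to\infty$. Eventually $n\ge e^ed$, and
$\lln n\le\ln K+2\ln d$. By \eqref{eq:R},
\[
d\,\Big|\frac R{\ln n}-1\Big|
\le\frac{\ln d+\frac12\lln n+\frac43}{K\ln d}
\le\frac{4+\ln K}K\to0.
\]
Thus $R^m=(\ln n)^m(1+o(1))$, and Proposition~\ref{pr:R} applies.
\end{proof}

\section{The case $n-d$ small}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Differentiation gives $(\ln Q)'=-2h$ and $h'=2h(h-y)$. By \eqref{eq:mills} we
have $0\le h'\le1$, as is well known (see Sampford \cite{Sam53}). Since
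$\Phi(y)=Q(-y)$, the second derivative of $\ln\Phi$ lies in $[-2,0]$, and its
first derivative at $0$ is $2/\sqrt\pi$. Taylor's formula shows that
\[
e^{2y/\sqrt\pi-y^2}\le2\Phi(y)\le e^{2y/\sqrt\pi}
\qquad\mbox{for all }y\in\R.
\]
Raise this to the power $k$ and insert it in \eqref{eq:integral}. The two
claimed bounds are then the cases $a=d+k=n$ and $a=d$ of the identity
\[
\sqrt{\frac d\pi}\int_{-\infty}^\infty e^{2ky/\sqrt\pi-ay^2}\,dy
=\sqrt{\frac da}\;e^{\frac{k^2}{\pi a}}.
\qedhere
\]
\end{proof}

\end{document}
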